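# Most Efficient Exact Group-Invariance Testing: the Best Use of $M$ Transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Permutation, sign-flipping and rotation tests are usually run with a limited number $M$ of transformations, and a well-chosen subgroup is known to give more power than a random sample. We determine how much more is possible. We work in a normal location model with $n$ observations and $M\approx n^\gamma$. For any set of transformations, we show that the power lost relative to the full group is asymptotically a weighted sum of the excess moments of its leak. For two-sided likelihood ratio statistics and non-integer $\gamma$, this gives the smallest possible loss, including its constant.

The minimum is attained by subgroups built from BCH codes for sign-flipping, and by related designs for rotations and for two samples of equal size. The same design is optimal for all these statistics. Its efficiency relative to Monte Carlo is a step function of $\gamma$. For a two-sided test of a mean at level $.05$, it equals $2.23$ for $1<\gamma<2$, and it grows like $1.8\sqrt\gamma$.

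*keywords: group-invariance test; subgroup; permutation test; Monte Carlo test; orthogonal array*

## 1 Introduction

Permutation tests and their relatives compare a statistic with its values on transformed copies of the data. They are exact whenever the null distribution is invariant under the group of transformations. The group is nearly always too large to enumerate, so the analyst has to decide which transformations to use. This decision affects the power.

### 1.1 Current practice

The usual choice is a random sample of size $M$ (Dwass, 1957; Hemerik and Goeman, 2018). Its cost in power was studied by Jöckel (1986) and Hall and Titterington (1989). Subgroups were used early on by Chung and Fraser (1958) and Hartigan (1969), and Gordon (1974) studied the efficiency of Hartigan's procedure.

Koning and Hemerik (2024) proposed to select the subgroup for power, by making a quantity called the leak small. Under normality, they proved that subgroups without any leak beat random rotations. These *oracle* subgroups have at most $n$ elements. For larger $M$ they gave consistency results, a greedy search, and simulations in which a subgroup did the work of about twice as many random transformations. They left open how to construct good subgroups for other groups and other contrasts.

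Ramdas et al. (2023) showed that any distribution on the group gives an exact test. Koning (2024) raised the question whether this freedom yields more power, and how the distribution should be chosen. Kim and Kim (2026) characterized the distributions that are optimal to first order in the two-sample problem. A first-order criterion does not separate a good subgroup from a random sample, since both satisfy it.

### 1.2 Contribution

We solve this design problem asymptotically, in a normal location model with $M$ polynomial in $n$.

First, we derive a formula for the power loss of an arbitrary design relative to the full group (Theorem 1). Its error is small relative to the loss itself, so it remains informative when the loss is as small as any fixed power of $1/n$.

Second, we deduce a lower bound on the loss that covers subgroups, random samples and weighted sets alike (Theorem 2).

Third, we attain the bound for sign-flips, rotations and the balanced two-sample problem, at every non-integer exponent $\gamma$ (Theorem 3). For permutation tests with a general contrast, we attain it when $\gamma<2$. For sign-flips the optimum is a subgroup, so leaving the class of subgroups brings no further gain. For general groups we determine the optimal efficiency up to a constant factor (Theorem 4 and Section 6).

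Several ingredients are classical. The moment inequality behind the lower bound is due to Sidelnikov (1974); see also Welch (1974). The codes are the duals of BCH codes, as used by Alon, Babai and Itai (1986). That a balanced design removes the low-order terms of a variance is familiar from orthogonal array sampling (Owen, 1992; Tang, 1993) and the balanced bootstrap (Graham et al., 1990). Dillon (2025) builds spherical designs from limited independence and Gaussian moment matching. The proof of Theorem 1 is a quantile expansion in the style of Bahadur (1966). Its main difficulty is that it must hold for every design, without any independence between the transformed statistics.

Appendix A contains the constructions, and Appendix B the remaining proofs.

## 2 Background: testing invariance

We observe an $n\times p$ matrix $X$. Let $\mathcal G$ be a compact group of orthogonal $n\times n$ matrices, and let $\overline G$ be uniform on $\mathcal G$. The null hypothesis is that $GX$ has the same distribution as $X$ for all $G\in\mathcal G$. Let $T$ be a test statistic.

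A *design of size $M$* is a probability distribution $\nu$ on at most $M$ elements of $\mathcal G$, chosen independently of the data. To use it, draw $G_0\sim\nu$ and $U\sim\mathrm{Unif}(0,1)$ independently, put $Y=G_0^{-1}X$, and reject if
$$
\nu\{G:T(GY)>T(X)\}+U\,\nu\{G:T(GY)=T(X)\}\le\alpha. \tag{1}
$$
Under the null hypothesis, $Y$ is independent of $G_0$ and $T(X)=T(G_0Y)$. The left side of (1) is therefore uniform, and the size is exactly $\alpha$ (Hemerik and Goeman, 2018; Ramdas et al., 2023).

**Example 1.** If $\nu$ is uniform on a subgroup, then $G_0$ drops out and (1) is the subgroup-invariance test. If $\nu$ is uniform on $M$ independent copies of $\overline G$, it is the $M$-draw Monte Carlo test. Replacing $\nu$ by the law of $\overline G$ gives the full-group test.

Setting $U=1$ can only lower the power, so our lower bound on the loss also covers the non-randomized test.

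## 3 Generalized location model

Let $\iota$ be a unit $n$-vector, and consider the alternative
$$
X=\iota\mu'+Z,
$$
where $Z$ has independent standard normal entries. The vector $\mu\in\mathbb R^p$ is drawn independently from a distribution $\pi$, which may be a point mass. The statistic is $T(X)=h(X'\iota)$. We call it *two-sided* if $h(-y)=h(y)$ for all $y$.

The *loss* of a design is
$$
\Delta(\nu)=\text{power of the full-group test}-\text{power of (1)}.
$$
We write $\Delta^*(M)$ for its infimum over designs of size $M$. Limits are taken as $n\to\infty$. The objects $\mathcal G,\iota,M,\nu$ depend on $n$, while $p,h,\pi$ and $\alpha\in(0,1)$ are fixed.

Let $N\sim\mathcal N(0,I_p)$. Write $u(y)=\mathbb P(h(N)\ge h(y))$ for the $p$-value under the known null distribution, and $L(y)=\int e^{\mu'y-|\mu|^2/2}d\pi(\mu)$ for the likelihood ratio. We assume that the statistic orders the data as the likelihood ratio does.

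**Assumption 1.** The distribution of $h(N)$ is continuous, and $L=\ell\circ u$ for a non-increasing, square-integrable function $\ell$ on $(0,1)$. Moreover, $\ell$ is continuously differentiable near $\alpha$, and $\kappa:=-\ell'(\alpha)/2>0$.

For a square-integrable function $g$ of $N$, let $g_k$ be its projection on the Hermite polynomials of total degree $k$. Taking for $g$ the indicator of the rejection region $\{u\le\alpha\}$, we define the weights
$$
w_k=\mathbb E\,g_k(N)^2,\qquad\text{so that}\qquad\sum_{k\ge1}w_k=\alpha(1-\alpha).
$$
The next assumption refers to a fixed integer $t\ge0$, which will describe the budget.

**Assumption 2.** We have $w_k>0$ for $1\le k\le2t+2$. For a two-sided statistic this is only required for even $k$, as the odd weights vanish.

**Example 2.** Let $p=1$ and $\mu>0$. Write $\varphi$ for the normal density, $\mathrm{He}_k$ for the monic Hermite polynomials, and $z$ for the normal critical value of the test. For $h(y)=y$ and $\pi$ the point mass at $\mu$,
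$$
w_k=\frac{\varphi(z)^2\,\mathrm{He}_{k-1}(z)^2}{k!},\qquad \kappa=\frac{\mu\varphi(z-\mu)}{2\varphi(z)^2}.
$$
For $h(y)=|y|$, the power at $\mu$ equals the power for $\pi$ uniform on $\{-\mu,\mu\}$. Then, for even $k$,
$$
w_k=\frac{4\varphi(z)^2\,\mathrm{He}_{k-1}(z)^2}{k!},\qquad \kappa=\frac{\mu\{\varphi(z-\mu)-\varphi(z+\mu)\}}{8\varphi(z)^2}.
$$
In both cases Assumption 1 holds, and Assumption 2 excludes only finitely many levels $\alpha$.

### 3.1 The leak

A transformation $G$ enters the test only through the unit vector $v=G'\iota$. We therefore regard $\nu$ as a distribution on the orbit $\{G'\iota:G\in\mathcal G\}$, and write $\omega$ for the law of $\overline G{}'\iota$. Define the *leak moments*
$$
m_k(\nu)=\iint(v'\tilde v)^k\,d\nu(v)\,d\nu(\tilde v)=\Big|\int v^{\otimes k}d\nu\Big|^2 .
$$
For a subgroup $\mathcal S$, these are the moments of the leak $\iota'S\iota$ of Koning and Hemerik (2024), with $S$ uniform on $\mathcal S$.

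By invariance, $\int(v'\tilde v)^kd\omega(\tilde v)=m_k(\omega)$ for every $v$ in the orbit. The *excess moments* therefore satisfy
$$
e_k(\nu):=m_k(\nu)-m_k(\omega)=\Big|\int v^{\otimes k}\,d(\nu-\omega)\Big|^2\ge0. \tag{2}
$$

**Assumption 3.** For every fixed $k$, we have $m_{2k}(\omega)=O(n^{-k})$.

This holds whenever $\sqrt n\,\iota'\overline G\iota$ is uniformly sub-Gaussian. It thus covers:

- the orthogonal group, with any $\iota$;
- the sign-flipping group, with $\iota=n^{-1/2}(1,\dots,1)'$;
- the permutation group, with any *bounded contrast*, meaning that $\sum_a\iota_a=0$ and $\max_a|\iota_a|=O(n^{-1/2})$.

### 3.2 Power and the leak

Put
$$
V(\nu)=\sum_{k\ge1}w_k\,e_k(\nu).
$$
This single number determines the loss.

**Theorem 1.** *Let Assumptions 1–3 hold, and let $\nu$ be any sequence of designs of size $M=o(n^{t+1})$.*

- *If $V(\nu)\to0$, then $\Delta(\nu)=(\kappa+o(1))\,V(\nu)$.*
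- *If $\liminf V(\nu)>0$, then $\liminf\Delta(\nu)>0$.*

The alternative enters only through $\kappa$, and the design only through its excess moments.

## 4 Generalized location model: comparing designs with Monte Carlo tests

A random sample leaves an expected excess of about $1/M$ in every degree.

**Corollary 1.** *Let Assumptions 1–3 hold, $M\to\infty$ and $M=o(n^{t+1})$. Then the $M$-draw Monte Carlo test has loss $\{\kappa\,\alpha(1-\alpha)+o(1)\}/M$.*

No design can reduce the excess in the high even degrees. Define
$$
\tau_t=\sum_{k>2t,\ k\text{ even}}w_k .
$$

**Theorem 2.** *Under the conditions of Corollary 1,*
$$
\Delta^*(M)\ge\frac{\kappa\,\tau_t-o(1)}{M}.
$$

*Proof.* Let $k\ge2t+2$ be even. The diagonal terms of $m_k(\nu)$ contribute $\sum_v\nu(v)^2\ge1/M$, and the other terms are non-negative. Also $m_k(\omega)\le m_{2t+2}(\omega)=o(1/M)$. Hence
$$
e_k(\nu)\ge(1-o(1))/M, \tag{3}
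$$
uniformly in such $k$ and in $\nu$. With (2), this gives $V(\nu)\ge(\tau_t-o(1))/M$. Every sequence of designs has a subsequence along which $V$ tends to zero or stays away from zero, and Theorem 1 applies in both cases. ∎

The bound extends to randomly generated designs by conditioning on the design.

## 5 Generalized location model: choosing a design

The proof of Theorem 2 shows what to aim for. Call a sequence of designs of size $M$ *$t$-flat* if
$$
M\max_{k\le2t}e_k(\nu)\to0\qquad\text{and}\qquad M\sup_{k\ge2t+2}e_k(\nu)\le1+o(1).
$$
This property involves neither the statistic, nor the level, nor the alternative. Our main result is the following.

**Theorem 3.** *Let $M=n^{\gamma+o(1)}$, where $1\le t<\gamma<t+1$. Equally weighted $t$-flat designs exist for:*

(a) *the sign-flipping group with $\iota=n^{-1/2}(1,\dots,1)'$, where the design can be taken to be a subgroup if $M$ is a power of two;*

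(b) *the orthogonal group with any $\iota$;*

(c) *the permutation group with two samples of equal size, $\iota=n^{-1/2}(1,\dots,1,-1,\dots,-1)'$;*

(d) *the permutation group with any bounded contrast, provided that $t=1$.*

*These designs are asymptotically optimal for every two-sided statistic that satisfies Assumptions 1 and 2, and*
$$
\Delta^*(M)=\frac{\kappa\,\tau_t+o(1)}{M}.
$$

The existence is proved in Appendix A. For a two-sided statistic, flatness gives $V\le(\tau_t+o(1))/M$, so the optimality follows from Theorems 1 and 2.

By Corollary 1, a Monte Carlo test needs $\alpha(1-\alpha)/\tau_t$ times as many transformations to reach the same power. We call this ratio the *optimal efficiency*. For $0<\gamma<1$ it equals one, because $\tau_0=\alpha(1-\alpha)$ for two-sided statistics. It tends to infinity with $\gamma$.

**Remark 1.** For other statistics, cases (a)–(c) determine $\Delta^*(M)$ up to a factor of two. Take a flat design of size $\lfloor M/2\rfloor$ and add the negatives of its points. This removes all odd excess moments and leaves the even ones unchanged, so the loss is $(2\kappa\tau_t+o(1))/M$.

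For an arbitrary group, we can remove about half as many degrees.

**Theorem 4.** *Let Assumptions 1–3 hold, and let $M=n^{\gamma+o(1)}$ with $2s<\gamma<t+1$ for an integer $s\ge1$. Then*
$$
\Delta^*(M)\le\frac{\kappa\sum_{k>2s}w_k+o(1)}{M}.
$$

## 6 Example: testing a mean

Consider the statistic $|\iota'X|$. Example 2 gives the optimal efficiencies in Table 1. They do not depend on $\mu$.

| $\gamma$ | $(0,1)$ | $(1,2)$ | $(2,3)$ | $(3,4)$ | $(4,5)$ |
|---|---|---|---|---|---|
| $\alpha=.05$ | 1 | 2.23 | 2.41 | 3.33 | 4.10 |
| $\alpha=.01$ | 1 | 1.39 | 2.43 | 2.71 | 2.89 |

*Table 1: Optimal efficiency relative to Monte Carlo for $M=n^{\gamma+o(1)}$, in cases (a)–(c).*

**Proposition 1.** *For the statistic $|\iota'X|$, we have $\tau_t\sim\sqrt2\,\varphi(z)/(\pi\sqrt t)$ as $t\to\infty$.*

The optimal efficiency in cases (a)–(c) therefore grows like $c_\alpha\sqrt\gamma$, with $c_{.05}\approx1.8$. By Theorems 2 and 4, it is asymptotically between $c_\alpha\sqrt{\gamma/2}$ and $c_\alpha\sqrt\gamma$ for every group that satisfies Assumption 3. These statements hold for all levels outside a countable set.

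An oracle subgroup has $m_k=1/M$ for all $k\ge1$, which is the least possible value for even $k$. By Theorem 1, oracle subgroups of growing order are thus asymptotically optimal for two-sided tests whenever they exist.

For the one-sided sign-flipping test at level $.05$, Theorem 1 gives an efficiency of $1.43$ for an oracle subgroup of order $n$, and $2.93$ after its negatives are added. This is in line with the factor of about two in the simulations of Koning and Hemerik (2024).

## 7 Discussion

Under our assumptions, no choice of $M=n^\gamma$ transformations improves the order $1/M$ of the Monte Carlo loss. The constant can be improved, and the best designs match the first $2\lfloor\gamma\rfloor$ leak moments of the full group while keeping every individual leak small.

The tests are exact without normality, but the power results use it. They also use Assumption 1, and some such condition is needed: for the maximum of many statistics, a subgroup can beat the full group (Koning, 2024). Even without Assumption 1, identity (6) below shows that $V(\nu)$ is exactly the null mean squared error with which the design estimates a tail probability of the full-group reference distribution. Flat designs asymptotically minimize this error for every fixed two-sided statistic.

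We have not found the exact constant for integer $\gamma$ in general, for one-sided statistics, or for general contrasts with $\gamma>2$. The designs in cases (b)–(d) are not subgroups, so they require the random draw $G_0$ in (1). Finally, the lower bound concerns tests of the form (1). It does not restrict methods that compute the reference distribution analytically.

## Appendix A: Constructions

We write $\tilde O(\cdot)$ for a bound up to a power of $\log n$. A quantity is *negligible* if it is $O(n^{-A})$ for every $A$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability.

We use Hoeffding's (1963) inequality, for independent summands and for sampling without replacement. We also use bounded differences (McDiarmid, 1989): if a function of independent uniform permutations of at most $n$ items in total changes by at most $c$ under a transposition, then it is within $\tilde O(c\sqrt n)$ of its mean w.o.p.

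Throughout Sections A.1–A.4, $M$ and $t$ are as in Theorem 3, and $K=2t+2$.

### A.1 Two lemmas

**Lemma 1.** *Let $M_0$ be a power of two with $(2n)^t\le M_0\le n^{t+1}$. For large $n$, there is a subgroup $\mathcal C\subset\{-1,1\}^n$ of order $M_0$ with the following properties. Any $2t$ coordinates of a uniform element are independent fair signs, and $\sum_as_a=\tilde O(\sqrt n)$ for every $s\in\mathcal C$ other than the identity.*

*Proof.* Let $q$ be the power of two with $n<q\le2n$, and let $\mathrm{Tr}:\mathbb F_q\to\mathbb F_2$ be the trace. Consider the $M_0$ polynomials
$$
P(x)=c_0x+c_1x^3+\dots+c_tx^{2t+1},
$$
where $c_0,\dots,c_{t-1}\in\mathbb F_q$ and $c_t$ ranges over an additive subgroup of order $M_0/q^t$. For distinct non-zero $x_1,\dots,x_n\in\mathbb F_q$, the vectors with entries $s_a=(-1)^{\mathrm{Tr}P(x_a)}$ form a group.

Take a non-empty set $A$ of at most $2t$ indices, and put $p_j=\sum_{a\in A}x_a^j$. Since $p_{2j}=p_j^2$, the vanishing of $p_1,p_3,\dots,p_{2t-1}$ would imply that of $p_1,\dots,p_{2t}$. This contradicts the invertibility of the Vandermonde matrix. So $\prod_{a\in A}s_a=(-1)^{\mathrm{Tr}\sum_jc_jp_{2j+1}}$ has mean zero, which proves the independence.

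Every non-zero $P$ has odd degree at most $2t+1$. Weil's bound (Lidl and Niederreiter, 1997, Theorem 5.38) gives $|\sum_{x\in\mathbb F_q}(-1)^{\mathrm{Tr}P(x)}|\le2t\sqrt q$. Sample the $x_a$ without replacement. By Hoeffding's inequality and a union bound, w.o.p. we have $\sum_as_a=\tilde O(\sqrt n)$ for all non-zero $P$. In particular, the map from $P$ to $s$ is injective. ∎

The next lemma is the device behind cases (b)–(d). It suffices to match moments in expectation, as long as each point has little randomness left.

**Lemma 2.** *Let Assumption 3 hold. Let $v_1,\dots,v_{M_0}$ be independent random points of the orbit, with $M_0=\tilde O(n^t)$. Suppose that*

(i) *$M_0^{-1}\sum_j\mathbb E v_j^{\otimes k}-\int v^{\otimes k}d\omega$ is negligible for $k\le2t$;*

(ii) *$\max_j\mathbb E|v_j-\mathbb Ev_j|^2\to0$;*

(iii) *$\max_{i\ne j}|v_i'v_j|=\tilde O(n^{-1/2})$ w.o.p.*

*Then an equally weighted $t$-flat design of size $M$ exists.*

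*Proof.* Let $\nu_0$ be the empirical distribution of the $v_j$, and let $\tilde v_j$ be an independent copy of $v_j$. Since $1-\rho^k\le k(1-\rho)$ on $[-1,1]$,
$$
\mathbb E|v_j^{\otimes k}-\mathbb Ev_j^{\otimes k}|^2=1-\mathbb E(v_j'\tilde v_j)^k\le k\,\mathbb E|v_j-\mathbb Ev_j|^2 .
$$
So (2), (i) and (ii) give $M_0\mathbb Ee_k(\nu_0)\to0$ for $k\le2t$. By (iii),
$$
M_0\mathbb Ee_K(\nu_0)\le1+M_0\,\tilde O(n^{-t-1})=1+o(1).
$$

Take $b=\lfloor M/M_0\rfloor$ independent copies of $\nu_0$. Move each by an independent uniform element of $\mathcal G$, and let $\nu$ be their average. The corresponding tensors in (2) are independent and centred, so $\mathbb Ee_k(\nu)=\mathbb Ee_k(\nu_0)/b$. Also $bM_0\sim M$.

Hence $Me_k(\nu)\to0$ in probability for $k\le2t$. In view of the deterministic bound (3), also $Me_K(\nu)\to1$ in probability. Choose realizations along which these limits hold. Finally, $e_k(\nu)\le m_K(\nu)=e_K(\nu)+o(1/M)$ for all $k\ge K$. ∎

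### A.2 Sign-flips: proof of Theorem 3(a)

If $M$ is a power of two, apply Lemma 1 with $M_0=M$, and use the diagonal matrices with diagonals in $\mathcal C$. The independence gives $e_k=0$ for $k\le2t$. For $k\ge K$ we have
$$
Me_k\le Mm_K\le1+M\,\tilde O(n^{-t-1})=1+o(1).
$$
For other $M$, apply Lemma 2 to the deterministic points $s/\sqrt n$, $s\in\mathcal C$, with the smallest admissible $M_0$. ∎

### A.3 Permutations: proof of Theorem 3(c) and (d)

**Arrays.** We first construct an $M_0\times n$ array on $Q$ symbols, with $M_0=\tilde O(n^t)$, such that:

(A) any $2t$ entries of a uniformly chosen row are independent and uniform;

(B) in any two distinct rows, each ordered pair of symbols occupies $n/Q^2+\tilde O(\sqrt n)$ columns.

In case (c), let $Q=2$ and take $\mathcal C$ from Lemma 1 with the smallest admissible $M_0$. Multiply all its elements by one random sign vector. Then all row sums are $\tilde O(\sqrt n)$ w.o.p., and so are the inner products of distinct rows. These determine the pair counts, which gives (B). Property (A) is preserved.

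In case (d), let $Q$ be a prime between $\log n$ and $2\log n$, and let $r$ be minimal with $Q^{r-1}\ge n$. Sample $n$ distinct lines through the origin of $\mathbb F_Q^r$, with generators $x_a$. Draw independent uniform permutations $\sigma_a$ of $\mathbb F_Q$. The rows are indexed by $c\in\mathbb F_Q^r$ and have entries $\sigma_a(c\cdot x_a)$.

Here $M_0\le Q^2n$, and (A) holds because any two $x_a$ are linearly independent. A hyperplane contains a fraction $1/Q+O(1/n)$ of the lines, so any two rows agree in $n/Q+\tilde O(\sqrt n)$ columns w.o.p. Given the $x_a$, their symbol pairs are independent across columns, and each is uniform on the equal pairs or on the unequal pairs. Hoeffding's inequality gives (B).

Fix such an array. By (B), each symbol occurs $n/Q+\tilde O(\sqrt n)$ times in each row.

**From a word to a permutation of $\iota$.** Sort the entries of $\iota$ and cut them into $Q$ consecutive cells. Cell $c$ has size $n_c=n/Q+O(1)$ and mean $b_c$, so that $\sum_cn_cb_c=0$. Put $d=\lfloor n/\log n\rfloor$. Given a word $y$ of $n$ symbols, generate $v$ as follows.

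1. Draw a uniform set $W$ of $d$ positions, and let $r_c=n_c-\#\{a\notin W:y_a=c\}$. If some $r_c$ is negative, declare failure and draw $v$ from $\omega$.
2. Otherwise, overwrite the symbols on $W$ uniformly at random, using symbol $c$ exactly $r_c$ times.
3. Place the entries of cell $c$ in uniformly random order on the positions with symbol $c$.

Apply this independently to each row. For each row, and also for a word with independent uniform symbols, we have $r_c=n_cd/n+\tilde O(\sqrt n)$ w.o.p. So failure has negligible probability. We now check the conditions of Lemma 2.

*Condition (i).* The procedure commutes with permutations of the positions. A word with independent uniform symbols therefore yields $v\sim\omega$.

Now fix $W$ and a word $y$ that does not fail. The conditional mean of a monomial of degree at most $2t$ in $v$ is a fixed linear combination of the probabilities that a set $A$ of at most $2t$ positions receives prescribed symbols $c_a$. With $(x)_j$ denoting the falling factorial, each such probability is
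$$
\prod_{a\in A\setminus W}\mathbb I\{y_a=c_a\}\cdot\frac{\prod_c(r_c)_{j_c}}{(d)_{|A\cap W|}},\qquad j_c=\#\{a\in A\cap W:c_a=c\}.
$$
Each $r_c$ is a sum of functions of single symbols of $y$. The display is thus a sum of functions of at most $2t$ symbols. By (A), it has the same mean for a uniform row as for independent symbols. It is bounded by a power of $n$ for all $y$, so failures contribute a negligible error. This proves (i).

*Condition (ii).* Let $\bar y$ be the vector with entries $b_{y_a}$. Without failure,
$$
|v-\bar y|^2\le O(d/n)+\sum_cn_c\,(\text{range of cell }c)^2 .
$$
The sum is zero in case (c). In case (d) it is $O(1/Q)$, because the ranges add up to $O(n^{-1/2})$. This proves (ii).

*Condition (iii).* For any fixed vector $x$ with entries $O(n^{-1/2})$ and any row $y$, w.o.p.
$$
x'v=(1-d/n)\,x'\bar y+\tilde O(n^{-1/2}). \tag{4}
$$
Indeed, step 1 leaves $\sum_{a\notin W}x_a\bar y_a$, which has mean $(1-d/n)x'\bar y$. The cell means assigned to $W$ in step 2 have average $d^{-1}\sum_cr_cb_c=\tilde O(1/n)$, so their contribution has conditional mean $\tilde O(n^{-1/2})$. Step 3 preserves the conditional mean. By bounded differences, each step adds a fluctuation of $\tilde O(n^{-1/2})$.

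For distinct rows, (B) gives
$$
\bar y_i'\bar y_j=nQ^{-2}\Big(\sum_cb_c\Big)^2+\tilde O(n^{-1/2})=\tilde O(n^{-1/2}),
$$
since $\sum_cb_c=\tilde O(n^{-3/2})$. Apply (4) to $v_j$ with $x=v_i$, and then to $v_i$ with $x=\bar y_j$. This proves (iii). ∎

### A.4 Rotations: proof of Theorem 3(b)

**From signs to Gaussian moments.** Let $r=\lceil\log n\rceil$. Apply Lemma 1 with length $nr$ and the smallest admissible $M_0$, which is $\tilde O(n^t)$. Split the coordinates into $n$ blocks of length $r$. For a sign vector $\epsilon$ and $s\in\mathcal C$, define $y(s)\in\mathbb R^n$ by
$$
y(s)_a=r^{-1/2}\sum_{i\in\text{block }a}\epsilon_is_i .
$$
By Hoeffding's inequality for a random $\epsilon$, we can fix $\epsilon$ so that $y(s)'y(\tilde s)=s'\tilde s/r+\tilde O(\sqrt n)$ for all $s,\tilde s\in\mathcal C$.

Put $\eta=r^{-1/8}$ and $x(s)=\sqrt{1-\eta^2}\,y(s)+\eta\zeta$, where $\zeta$ has independent, identically distributed entries and is drawn afresh for each $s$. Let $\chi_j$ be the $j$th cumulant of a fair sign. We give the entries of $\zeta$ mean zero, variance one, and cumulants
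$$
-\eta^{-j}(1-\eta^2)^{j/2}r^{1-j/2}\chi_j,\qquad3\le j\le2t .
$$
These vanish for odd $j$ and are $O(r^{1-3j/8})=o(1)$ for even $j$. So the required moments tend to the normal ones. For large $n$ they can be realized on the $2t+1$ Gauss–Hermite nodes, by perturbing the positive quadrature weights. In particular, the entries of $\zeta$ are uniformly bounded.

Cumulants add, and any $2t$ signs are independent. Hence, for uniform $s$, the vector $x(s)$ has the moments of $\mathcal N(0,I_n)$ up to degree $2t$. Also, w.o.p., $|x(s)|^2=n+\tilde O(\sqrt n)$ and $x(s)'x(\tilde s)=\tilde O(\sqrt n)$ for all $s\ne\tilde s$.

**From $\mathbb R^n$ to the sphere.** Given $x$, draw a uniform subspace $W$ of dimension $d=\lfloor n/\log n\rfloor$ and a uniform unit vector $\theta\in W$. With $P$ the projection on $W^\perp$, put
$$
v=n^{-1/2}\big\{Px+(n-|Px|^2)^{1/2}\,\theta\big\}.
$$
If $|Px|^2>n$, declare failure and draw $v$ from $\omega$. Apply this independently to each $x(s)$.

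For fixed $x,\tilde x$ of length $O(\sqrt n)$, w.o.p.
$$
\tilde x'Px=(1-d/n)\,\tilde x'x+\tilde O(\sqrt n),\qquad\tilde x'\theta=\tilde O(1). \tag{5}
$$
This follows from the concentration of beta distributions and polarization. So failure has negligible probability, for each $x(s)$ and for $x\sim\mathcal N(0,I_n)$.

A standard normal $x$ yields $v\sim\omega$, by rotational symmetry. Averaging over $\theta$ removes the odd powers of the square root. It thus turns a monomial of degree at most $2t$ in $v$ into a polynomial of degree at most $2t$ in $x$, bounded by a constant times $(1+|x|)^{2t}$. This polynomial has the same mean for $x(s)$ with uniform $s$ as for normal $x$, which proves (i).

By (5), $|v-y(s)/\sqrt n|^2=O(\eta^2+d/n)$ w.o.p., which proves (ii). Applying (5) twice, as we did with (4), proves (iii). ∎

### A.5 General groups: proof of Theorem 4

We reweight a random sample, as in the method of control variates. Let $\mathcal F\subset L^2(\omega)$ consist of the polynomials of degree at most $2s$ with mean zero. Write $d\le(n+1)^{2s}$ for its dimension, $\Pi$ for the projection on it, and $H(v,\tilde v)$ for its reproducing kernel. By invariance, $H(v,v)=d$ on the orbit. Hence $|H|\le d$ and $\int H(v,\tilde v)^2d\omega(v)=d$.

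Draw $v_1,\dots,v_M$ independently from $\omega$, and set
$$
a_j=1-\frac1{M-1}\sum_{i\ne j}H(v_i,v_j).
$$
Since $M/d$ grows at least as fast as a positive power of $n$, Bernstein's inequality gives $\max_j|a_j-1|\le1/\log n$ w.o.p.

For $f(v)=v^{\otimes k}-\int v^{\otimes k}d\omega$, we have
$$
S_k:=\frac1M\sum_ja_jf(v_j)=\frac1M\sum_j(f-\Pi f)(v_j)-\frac1{M(M-1)}\sum_{i\ne j}\big\{H(v_i,v_j)f(v_j)-\Pi f(v_i)\big\}.
$$
Each term of the last sum has conditional mean zero given either of its arguments, and second moment at most $d$. Also $\int|f|^2d\omega\le1$, and $f=\Pi f$ for $k\le2s$. Therefore
$$
\mathbb E|S_k|^2\le\frac{\mathbb I\{k>2s\}}M+\frac{2d}{M(M-1)} .
$$
So there is a realization with $\max_j|a_j-1|=o(1)$ and $\sum_kw_k|S_k|^2\le(\sum_{k>2s}w_k+o(1))/M$. The design with weights proportional to $a_j$ has $e_k=(1+o(1))|S_k|^2$, uniformly in $k$. Theorem 1 completes the proof. ∎

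## Appendix B: Proofs

For $x\in[0,1]$, define the random functions
$$
F_\nu(x)=\nu\{v:u(Z'v)\le x\},\qquad D(x)=F_\nu(x)-F_\omega(x).
$$
Each $u(Z'v)$ is uniform, so $\mathbb EF_\nu(x)=\mathbb EF_\omega(x)=x$.

By Mehler's formula, $\mathbb E\,g_k(Z'v)g_l(Z'\tilde v)=\mathbb I\{k=l\}(v'\tilde v)^k\|g_k\|_2^2$. Together with (2), this gives
$$
\mathbb E\Big(\int g(Z'v)\,d(\nu-\omega)(v)\Big)^2=\sum_{k\ge1}\|g_k\|_2^2\,e_k(\nu). \tag{6}
$$
In particular, $\mathbb ED(\alpha)^2=V(\nu)$.

### B.1 Three lemmas

Let $\Lambda$ be the Lebesgue–Stieltjes measure of $-\ell$ on $(0,1)$.

**Lemma 3.** *We have $\Delta(\nu)=\mathbb E\Psi$ and $\mathbb E\Psi^2\le4\int_0^1\ell^2$, where*
$$
\Psi=\int_{\{F_\omega\le\alpha\}}(F_\nu-\alpha)_+\,d\Lambda+\int_{\{F_\omega>\alpha\}}(\alpha-F_\nu)_+\,d\Lambda .
$$

*Proof.* Given $G_0'\iota=v$, the matrix $Y$ is distributed as $v\mu'+Z$. Its density with respect to the law of $Z$ is $L(Z'v)$. Let $\phi(v,Z)$ be the rejection probability of (1) when $G_0'\iota=v$ and $Y=Z$. The power is then $\mathbb E\int\ell(u(Z'v))\,\phi(v,Z)\,d\nu(v)$.

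The test spends a total $\nu$-mass $\alpha$ on the largest values of $h$, so
$$
\int\phi(v,Z)\,\mathbb I\{u(Z'v)\le x\}\,d\nu(v)=\min(F_\nu(x),\alpha).
$$
For almost every $y$ we have $\ell(y)=\ell(1-)+\int\mathbb I\{y\le x\}\,d\Lambda(x)$. The power therefore equals $\alpha\ell(1-)+\mathbb E\int\min(F_\nu,\alpha)\,d\Lambda$. The same holds for $\omega$.

Replacing $Z$ by $\overline GZ$ changes neither its law nor $F_\omega$, and averaging over $\overline G$ turns $F_\nu$ into $F_\omega$. Hence $\mathbb E[D(x)\,\mathbb I\{F_\omega(x)\le\alpha\}]=0$, and
$$
\Delta(\nu)=\mathbb E\int\big[\min(F_\omega,\alpha)-\min(F_\nu,\alpha)+D\,\mathbb I\{F_\omega\le\alpha\}\big]\,d\Lambda=\mathbb E\Psi .
$$
Finally, $\Psi\le\int(F_\nu+F_\omega)\,d\Lambda\le\int\ell(u(Z'v))\,d(\nu+\omega)(v)$, and Jensen's inequality bounds its second moment. ∎

The next lemma shows that the full-group reference distribution is regular at every polynomial scale.

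**Lemma 4.** *Let $J$ be a positive integer bounded by a fixed power of $n$, and put $\eta=n^{-1/5}$. Then w.o.p., for all $x,y\in[0,1]$,*
$$
|F_\omega(y)-F_\omega(x)-(y-x)|\le\eta|y-x|+4/J .
$$

*Proof.* Cut $(0,1]$ into $J$ cells of length $b=1/J$. By a union bound, it suffices to show that the $F_\omega$-mass of any one cell is within $\eta b$ of $b$ w.o.p., uniformly over cells.

Let $g$ be the indicator that $u$ lies in this cell. The mass is $b+\sum_{k\ge1}Y_k$, where $Y_k=\int g_k(Z'v)\,d\omega(v)$. The $Y_k$ are orthogonal, and $\mathbb EY_k^2=\|g_k\|_2^2\,m_k(\omega)$.

We use Gaussian hypercontractivity (Janson, 1997, Theorem 5.10): a polynomial $P$ of degree $k$ in normal variables satisfies $\|P\|_r\le(r-1)^{k/2}\|P\|_2$ for $r\ge2$. With Hölder's inequality, it gives
$$
\|g_k\|_2^2=\mathbb E\,g(N)g_k(N)\le b^{1-1/r}r^{k/2}\|g_k\|_2 .
$$
Taking $r=\log n$, we find $\|g_k\|_2=\tilde O(b)$ for fixed $k$.

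Assumption 3 gives $m_k(\omega)=O(n^{-k/2})$. Applying hypercontractivity to $Y_k$, we obtain $\|Y_k\|_r=\tilde O(bn^{-1/4})$ for all fixed $k\ge1$ and $r$. By Markov's inequality, $|\sum_{k\le k_0}Y_k|\le\eta b/2$ w.o.p. for every fixed $k_0$.

The remaining sum has second moment at most $m_{2k_0}(\omega)^{1/2}=O(n^{-k_0/2})$. It exceeds $\eta b/2$ in absolute value with probability $O(J^2\eta^{-2}n^{-k_0/2})$. As $k_0$ is arbitrary, the claim follows. ∎

**Lemma 5.** *For every design $\nu$, every $x\in[0,1]$ and every $\delta>0$,*
$$
\mathbb P(|F_\nu(x)-x|\ge\delta)\le2\exp\{-2\delta^2/m_2(\nu)^{1/2}\}.
$$

*Proof.* We use the Gaussian Brascamp–Lieb inequality in the form of Chen, Dafnis and Paouris (2015, Theorem 1(i)). It states that if $N_i\sim\mathcal N(0,I_p)$ are jointly normal with joint covariance at most $\mathrm{diag}(p_iI_p)$, then $\mathbb E\prod_if_i(N_i)\le\prod_i\{\mathbb Ef_i(N_i)^{p_i}\}^{1/p_i}$ for non-negative $f_i$.

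Let $\nu$ put mass $\nu_i>0$ on $v_i$, and put $\lambda=m_2(\nu)^{1/2}$. The matrix $\sum_i\nu_iv_iv_i'$ has Frobenius norm $\lambda$, and the same non-zero eigenvalues as $(\sqrt{\nu_i\nu_j}\,v_i'v_j)_{ij}$. So the inequality applies to $N_i=Z'v_i$ with $p_i=\lambda/\nu_i$. With Hoeffding's lemma, it gives
$$
\mathbb Ee^{\theta(F_\nu(x)-x)/\lambda}\le\big(\mathbb Ee^{\theta(\mathbb I\{u(N)\le x\}-x)}\big)^{1/\lambda}\le e^{\theta^2/(8\lambda)} .
$$
Now take $\theta=\pm4\delta$ and apply Markov's inequality. ∎

### B.2 Proof of Theorem 1

Write $V=V(\nu)$, $K=2t+2$ and $a=1/(t+1)$. The constants $c,C>0$ do not depend on $n$ or $\nu$, and $n$ is taken large. Suppose first that $V\to0$.

**Step 1: $V$ controls every degree.** As in the proof of Theorem 2, $m_K(\nu)\ge1/M\ge2m_K(\omega)$. So $e_K\ge1/(2M)$, and for all $k\ge K$,
$$
e_k\le m_k(\nu)\le m_K(\nu)\le2e_K .
$$
By Assumption 2, it follows that $e_k\le CV$ for all $k$, or for all even $k$ if $h$ is two-sided. In the latter case, functions of $u$ have no odd Hermite components. In both cases, (6) yields
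$$
\mathbb E\{D(y)-D(x)\}^2\le CV|y-x| . \tag{7}
$$
Moreover, $V\ge c/M\ge cn^{-t-1}$. Hence $1/n\le CV^a$, and $m_2(\nu)=e_2+O(1/n)\le CV^a$.

**Step 2: localization.** Put $\delta=V^{a/10}$ and $I=[\alpha-\delta,\alpha+\delta]$. Let $\mathcal E$ be the event that the conclusion of Lemma 4 holds with $J=\lceil1/V\rceil$, and that
$$
F_\nu(\alpha-\delta)<\alpha<F_\nu(\alpha+\delta).
$$
We have $\delta^2/m_2(\nu)^{1/2}\ge cV^{-3a/10}$ and $V\ge cn^{-t-1}$. So Lemmas 4 and 5 give $\mathbb P(\mathcal E^c)=O(V^4)$. By Lemma 3 and the Cauchy–Schwarz inequality, $\mathcal E^c$ contributes $o(V)$ to both $\mathbb E\Psi$ and $\mathbb ED(\alpha)^2$.

Let $\xi=\inf\{x:F_\omega(x)>\alpha\}$, so that $F_\omega(\xi-)\le\alpha\le F_\omega(\xi)$. On $\mathcal E$, Lemma 4 gives $|\xi-\alpha|\le\eta+4V=o(\delta)$ and
$$
|F_\omega(x)-\alpha-(x-\xi)|\le\eta|x-\xi|+4V. \tag{8}
$$
By monotonicity, on $\mathcal E$ we also have
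$$
\Psi=\int_{\alpha-\delta}^{\xi}(F_\nu-\alpha)_+\,d\Lambda+\int_\xi^{\alpha+\delta}(\alpha-F_\nu)_+\,d\Lambda. \tag{9}
$$

**Step 3: $D$ is nearly constant on $I$.** Cut $I$ into $2^j$ equal intervals of length at most $V$, with $1\le j=O(\log(1/V))$. At a grid point $x$, the difference $D(x)-D(\alpha)$ is a signed sum of increments over dyadic subintervals, at most one from each of $j$ levels. By (7), the squared increments on one level have total expectation at most $CV\delta$. Therefore
$$
\mathbb E\max_{x\text{ in the grid}}\{D(x)-D(\alpha)\}^2\le Cj^2V\delta=o(V).
$$
On $\mathcal E$, the function $F_\omega$ increases by at most $6V$ between neighbouring grid points. As $F_\nu$ and $F_\omega$ are monotone, $D$ stays within $6V$ of the range of its values at these two points. Hence
$$
R:=\sup_{x\in I}|D(x)-D(\alpha)|+4V\qquad\text{satisfies}\qquad\mathbb E[R^2\,\mathbb I_{\mathcal E}]=o(V).
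$$

**Step 4: the loss is the area of a triangle.** On $\mathcal E$, inequality (8) gives, for $x\in I$,
$$
|F_\nu(x)-\alpha-D(\alpha)-(x-\xi)|\le\eta|x-\xi|+R .
$$
The integrands in (9) therefore lie between
$$
\big(\pm D(\alpha)-R-(1+\eta)|x-\xi|\big)_+\quad\text{and}\quad\big(\pm D(\alpha)+R-(1-\eta)|x-\xi|\big)_+,
$$
with the plus sign in the first integral and the minus sign in the second.

The lower bounds vanish at the ends of $I$, because the integrands do. So nothing is lost by integrating them over $I$ only. The density of $\Lambda$ is $2\kappa+o(1)$, uniformly on $I$. Integrating, we obtain on $\mathcal E$
$$
(\kappa-o(1))\,(|D(\alpha)|-R)_+^2\le\Psi\le(\kappa+o(1))\,\{(|D(\alpha)|+R)^2+R^2\},
$$
where the $o(1)$ terms are deterministic. Since $\mathbb ED(\alpha)^2=V$, Steps 2 and 3 give $\mathbb E\Psi=(\kappa+o(1))V$. This proves the first claim.

**Step 5: the second claim.** Suppose that $V\ge c$. For every $x$, the variance of $F_\omega(x)$ is at most $m_2(\omega)^{1/2}$, so $F_\omega(x)\to x$ in $L^2$.

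As $|D|\le1$, we have $\mathbb E|D(\alpha)|\ge c$, and hence $\mathbb E|F_\nu(\alpha)-\alpha|\ge c/2$ for large $n$. This variable is centred, so $\mathbb E(F_\nu(\alpha)-\alpha)_+\ge c/4$.

For positive $x\in(\alpha-c/8,\alpha)$, monotonicity gives
$$
\mathbb E(F_\nu(x)-\alpha)_+\ge c/4-(\alpha-x)\ge c/8,
$$
while $\mathbb P(F_\omega(x)\le\alpha)\to1$. These $x$ form a set of positive $\Lambda$-measure. Lemma 3 and Fatou's lemma give $\liminf\Delta(\nu)>0$. ∎

### B.3 Proof of Corollary 1

For $M$ independent draws from $\omega$, we have $\mathbb Ee_k=(1-m_k(\omega))/M$. So $\mathbb EV=(\alpha(1-\alpha)+o(1))/M$.

By (2), $V$ is the squared norm of an average of $M$ independent, centred, bounded vectors in a Hilbert space. Hence $\mathbb EV^2=O(M^{-2})$, and $\mathbb P(V>M^{-1/4})=o(1/M)$.

Theorem 1 holds along every sequence of designs, so it holds uniformly over those with $V\le M^{-1/4}$. As $\Delta$ and $V$ are at most one, $\mathbb E\Delta=\kappa\,\mathbb EV+o(1/M)$. ∎

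### B.4 Proof of Proposition 1

Let $N_1,N_2$ be standard normal with correlation $\rho$, and put $T_k=\sum_{j>k}w_j$. By Mehler's formula, as $\rho\uparrow1$,
$$
(1-\rho)\sum_{k\ge0}T_k\rho^k=\sum_{j\ge1}w_j(1-\rho^j)=\mathbb P(|N_1|>z\ge|N_2|)\sim2\varphi(z)\sqrt{(1-\rho)/\pi}.
$$
The last step follows by conditioning on $N_1-N_2$, which is independent of $N_1+N_2$. The sequence $T_k$ is monotone, so Karamata's Tauberian theorem gives $T_k\sim2\varphi(z)/(\pi\sqrt k)$. Finally, $\tau_t=T_{2t}$. ∎

## References

Alon, N., Babai, L. and Itai, A. (1986). A fast and simple randomized parallel algorithm for the maximal independent set problem. *J. Algorithms* 7.

Bahadur, R. R. (1966). A note on quantiles in large samples. *Ann. Math. Statist.* 37.

Chen, W.-K., Dafnis, N. and Paouris, G. (2015). Improved Hölder and reverse Hölder inequalities for Gaussian random vectors. *Adv. Math.* 280. arXiv:1306.2410.

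Chung, J. H. and Fraser, D. A. S. (1958). Randomization tests for a multivariate two-sample problem. *J. Amer. Statist. Assoc.* 53.

Dillon, T. (2025). Fixed-strength spherical designs. arXiv:2502.06002.

Dwass, M. (1957). Modified randomization tests for nonparametric hypotheses. *Ann. Math. Statist.* 28.

Gordon, L. (1974). Efficiency in subsampling. *Ann. Statist.* 2.

Graham, R. L., Hinkley, D. V., John, P. W. M. and Shi, S. (1990). Balanced design of bootstrap simulations. *J. R. Statist. Soc. B* 52.

Hall, P. and Titterington, D. M. (1989). The effect of simulation order on level accuracy and power of Monte Carlo tests. *J. R. Statist. Soc. B* 51.

Hartigan, J. A. (1969). Using subsample values as typical values. *J. Amer. Statist. Assoc.* 64.

Hemerik, J. and Goeman, J. J. (2018). Exact testing with random permutations. *TEST* 27.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58.

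Janson, S. (1997). *Gaussian Hilbert Spaces*. Cambridge University Press.

Jöckel, K.-H. (1986). Finite sample properties and asymptotic efficiency of Monte Carlo tests. *Ann. Statist.* 14.

Kim, Y. and Kim, I. (2026). When do generalized permutation tests achieve optimal power? A dispersion characterization. arXiv:2606.00578.

Koning, N. W. (2024). More power by using fewer permutations. *Biometrika* 111. arXiv:2307.12832.

Koning, N. W. and Hemerik, J. (2024). More efficient exact group invariance testing: using a representative subgroup. *Biometrika* 111. arXiv:2202.00967.

Lidl, R. and Niederreiter, H. (1997). *Finite Fields*, 2nd ed. Cambridge University Press.

McDiarmid, C. (1989). On the method of bounded differences. In *Surveys in Combinatorics*. Cambridge University Press.

Owen, A. B. (1992). Orthogonal arrays for computer experiments, integration and visualization. *Statist. Sinica* 2.

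Ramdas, A., Barber, R. F., Candès, E. J. and Tibshirani, R. J. (2023). Permutation tests using arbitrary permutation distributions. *Sankhyā A* 85.

Sidelnikov, V. M. (1974). New bounds for densest packing of spheres in $n$-dimensional Euclidean space. *Math. USSR Sbornik* 24.

Tang, B. (1993). Orthogonal array-based Latin hypercubes. *J. Amer. Statist. Assoc.* 88.

Welch, L. R. (1974). Lower bounds on the maximum cross correlation of signals. *IEEE Trans. Inform. Theory* 20.
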